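\documentclass{article}
\usepackage[hmargin=3.2cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Rank bounds and Reeb stability for\\ high-dimensional confoliations, without fillings}
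\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the rank of the characteristic foliation of a confoliation from below, at every point, in terms of the genus zero Gromov--Witten invariants of one closed leaf. In particular, a leaf which is a product of $m$ two-spheres and an aspherical factor forces rank at least $2m$. This bound is sharp. It was expected by Gironella and Yu, who proved the cases $m=1,2$ for geodesible confoliations admitting a semi-positive filling or cobordism. We need only a closed two-form on the confoliated manifold itself. By a different method, we also prove Reeb stability in every odd dimension: if the closed hypersurface leaves of a confoliation are symplectic and one of them has vanishing first Betti number, then the confoliation is a fibration over the circle.
\end{abstract}

\section{Introduction}

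A hyperplane field $\eta=\ker\beta$ is a foliation when $\d\beta$ vanishes on $\eta$, and a contact structure when $\d\beta$ is non-degenerate on $\eta$. In dimension $3$, Eliashberg and Thurston \cite{ET} studied the plane fields with $\beta\wedge\d\beta\geq0$, which may pass from one behavior to the other. They found that a single spherical leaf prevents such a transition: the plane field must then be the product foliation of $\bS^1\times\bS^2$ \cite[Proposition 1.3.9]{ET}. This paper is about the corresponding phenomenon in higher dimensions.

All objects are smooth, and $M$ is a closed connected manifold of dimension $2n+1$. As in \cite[Section 1.1.6]{ET}, a \textbf{confoliation} $(\eta,J)$ is a cooriented hyperplane field $\eta=\ker\beta$ with a complex structure $J$ such that
\[
\d\beta(v,Jv)\geq0\qquad\text{for all }v\in\eta .
\]
Its \textbf{characteristic foliation} is the singular distribution $\cK=\ker(\d\beta|_\eta)$. The rank of $\cK$ is even and upper semi-continuous, and it vanishes exactly at the contact points. Cardona and Gironella \cite{CG} call $J$ \textbf{tame} if equality above holds only for $v\in\cK$. Their \emph{tame c-symplectic confoliations} carry in addition a two-form $\mu$ on $\eta$ taming $J$.

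We say that a closed two-form $\omega$ on $M$ \textbf{dominates} $(\eta,J)$ if $\omega(v,Jv)>0$ for all non-zero $v\in\cK$. If a tame c-symplectic confoliation is a weak convex boundary component of a symplectic manifold $(W,\Omega)$, then by definition $\Omega|_\cK$ is a positive multiple of $\mu|_\cK$. Hence $\Omega|_M$ dominates.

The closest earlier work is that of Gironella and Yu \cite{GY}. They consider a tame c-symplectic confoliation which is geodesible, and which has a semi-positive weak semi-filling or a suitable semi-positive cobordism. They assume that $\cK$ has a closed leaf $L$ with trivial normal bundle, near which it has constant rank and trivial holonomy. Let $X$ denote a symplectically aspherical manifold. They prove:
\begin{itemize}
\item $\rk\cK\geq2$ everywhere, if $L=\bS^2\times X$ and the sphere is primitive in the filling \cite[Theorem 1]{GY};
\item $\rk\cK\geq4$ everywhere, if $L=\bS^2\times\bS^2\times X$ and the two spheres have the same minimal area and distinct primitive classes \cite[Theorem 3]{GY}.
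\end{itemize}
The second statement gives Reeb stability in dimension $5$ for the leaf $\bS^2\times\bS^2$ \cite[Corollary 6]{GY}. They leave open whether $m$ sphere factors force rank $2m$ \cite[Remark 4]{GY}, and whether Reeb stability can be approached without holomorphic curves and fillings. We answer both questions affirmatively.

\subsection{A lower bound on the characteristic rank}

A \textbf{closed characteristic leaf} is a closed connected submanifold $i\colon L\hookrightarrow M$ with $TL=\cK|_L$. We make no assumption on $\cK$ away from $L$. The form $\d\beta$ makes $E:=\eta|_L/TL$ a symplectic vector bundle, and a dominating form $\omega$ makes $L$ a symplectic manifold.

For $0\neq A\in H_2(M;\bZ)$ and classes $\alpha_1,\dots,\alpha_l\in H^*(M;\bR)$ of even degree, consider the finite sum of genus zero Gromov--Witten invariants of $(L,\omega|_L)$
\begin{equation}\label{eq:inv}
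\sum_{i_*B=A}\GW^L_B(\pt,\,\alpha_1|_L,\dots,\alpha_l|_L).
\end{equation}
The \textbf{ruling dimension} $\rho(L)$ is the largest $m$ for which some such sum with $\deg\alpha_1=2m$ is non-zero. We put $\rho(L)=0$ if all these sums vanish. Informally, the spheres through one point of $L$ sweep out a cycle of real dimension at least $2\rho(L)$.

\begin{thm}\label{thm:rank}
Let $(\eta,J)$ be a confoliation on $M$ dominated by a closed two-form. Let $L$ be a closed characteristic leaf such that $c_1(E)$ vanishes on $\pi_2(L)$. Then
\[
\rk\cK\geq2\rho(L)\qquad\text{at every point of }M .
\]
\end{thm}

The condition on $c_1(E)$ is automatic when $\cK$ has constant rank near $L$, since the Bott connection then trivializes $E$ over every sphere in $L$.

\begin{cor}\label{cor:rank}
Let $(\eta,J)$, $\omega$ and $L$ be as in Theorem~\ref{thm:rank}.
\begin{enumerate}
\item Suppose that $(L,\omega|_L)=\CP^{m_1}\times\dots\times\CP^{m_j}\times X$, with arbitrary positive multiples of the Fubini--Study forms on the projective factors. Suppose that $X$ has a tame almost complex structure whose non-constant spheres miss some point; for instance, $X$ may be symplectically aspherical. Then $\rk\cK\geq2(m_1+\dots+m_j)$ everywhere.
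\item Suppose that $L$ is a uniruled projective manifold and $\omega|_L$ is a K\"ahler form. Then $\eta$ is nowhere contact.
\end{enumerate}
\end{cor}

Taking all $m_i=1$ gives the bound expected in \cite[Remark 4]{GY}. It contains Theorems 1 and 3 of \cite{GY}, with no filling and no assumption on semi-positivity, geodesibility, holonomy, areas or homology classes. The bound in the first item is attained (Example~\ref{exa:sharp}). None of the three hypotheses of Theorem~\ref{thm:rank}, namely $TL=\cK|_L$, the condition on $c_1(E)$ and the dominating form, can be omitted (Examples~\ref{exa:blowup} and~\ref{exa:closed}).

As in \cite{GY}, the proof transports a count of spheres from $L$ to another point of $M$. We count in the symplectization, which makes a filling unnecessary. The main difficulty is that a sphere through a point of low rank might reach points of higher rank, and spread out from there. We show with Sard's theorem that this does not happen for almost every starting point.

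\subsection{Reeb stability in all odd dimensions}

For leaves of codimension one, no spheres are needed. A \textbf{closed leaf of $\eta$} is a closed connected hypersurface tangent to $\eta$.

\begin{thm}\label{thm:reeb}
Let $(\eta,J)$ be a confoliation on $M$ such that every closed leaf of $\eta$ carries a symplectic form taming $J$. If some closed leaf $L$ of $\eta$ has $H^1(L;\bR)=0$, then $\eta$ is a foliation, and its leaves are the fibers of a fibration $M\to\bS^1$.
\end{thm}

The first hypothesis holds whenever there is a dominating closed form, and it is automatic for $n=1$. Thus Theorem~\ref{thm:reeb} contains both \cite[Corollary 6]{GY} and the smooth case of \cite[Proposition 1.3.9]{ET}. It applies to every simply connected leaf, for example a K3 surface. The condition $H^1(L;\bR)=0$ is the one in Thurston's stability theorem for foliations \cite{Th}.

\begin{rmk}
Two questions are not settled here. We do not treat those c-symplectic confoliations of \cite{CG} which admit no $J$ with $\d\beta(v,Jv)\geq0$. We also do not know whether \eqref{eq:inv} can be replaced by a single invariant of $L$, with insertions that need not extend to $M$.
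\end{rmk}

\paragraph*{Outline.}
Section~\ref{sec:prelim} prepares the almost complex structure and states the Gromov--Witten theory that we use. Sections~\ref{sec:leaf} and~\ref{sec:generic} study the spheres through a point of $L$ and through a generic point. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank} and Corollary~\ref{cor:rank}. Section~\ref{sec:reeb}, which is independent of these, proves Theorem~\ref{thm:reeb}. Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Making the complex structure tame}

The following perturbation is modeled on the one that Lee and Parker \cite{LP} associate with a holomorphic two-form.

\begin{lem}\label{lem:tame}
Let $(\eta,J)$ be a confoliation. Then $J\cK=\cK$, and there is a tame $J'$ which agrees with $J$ on $\cK$. If $\omega$ dominates $(\eta,J)$, then $\omega+T\d\beta$ tames $J'$ on all of $\eta$ for $T$ large.
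\end{lem}

\begin{proof}
Write $F=\d\beta|_\eta$. A vector $w\in\cK$ is null for the non-negative quadratic form $F(\cdot,J\cdot)$. Hence $F(w,Jy)+F(y,Jw)=0$ for all $y\in\eta$, which gives $Jw\in\cK$.

Fix a metric and write $F(v,w)=\langle\Phi v,w\rangle$. Put $P=1-\epsilon\Phi J$ and $J'=PJP^{-1}$, where $\epsilon>0$ is so small that $P$ is invertible and $\epsilon\|\Phi\|\leq1$. For $v=Pw$ we have $J'v=Jw+\epsilon\Phi w$, so
\begin{align*}
F(v,J'v)&=F(w,Jw)+\epsilon\bigl(|\Phi w|^2+|\Phi Jw|^2\bigr)-\epsilon^2F(\Phi Jw,\Phi w)\\
&\geq\tfrac\epsilon2\bigl(|\Phi w|^2+|\Phi Jw|^2\bigr).
\end{align*}
Since $\ker\Phi=\cK$ and $P$ is the identity on $\cK$, the structure $J'$ is tame and equals $J$ on $\cK$. Finally, on the compact unit sphere bundle of $\eta$, the function $\omega(v,J'v)$ is positive on the zero set of the non-negative function $F(v,J'v)$. The last claim follows.
\end{proof}

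These changes do not affect $\omega|_L$ or $\rho(L)$. Until the end of Section~\ref{sec:rank}, we therefore assume that $J$ is tame and that $\omega$ tames $J$ on $\eta$.

\subsection{Closed curves in the symplectization}

Let $R$ span $\ker\omega$, with $\beta(R)=1$. Extend $J$ to $\bR_t\times M$ by $J\partial_t=R$. The form $\Omega=\omega+\d(t\beta)$ tames $J$ along $\{t=0\}$, and hence on $W=(-\epsilon,\epsilon)\times M$ for small $\epsilon$.

For geodesible confoliations, the next lemma follows from the maximum principle of \cite{CG}. For closed curves that assumption is unnecessary.

\begin{lem}\label{lem:max}
Every $J$-holomorphic map from a closed connected, possibly nodal, Riemann surface to $\bR\times M$ lies in a level of $t$ and is tangent to $\cK$.
\end{lem}

\begin{proof}
Write the map as $(t,v)$, and let $\pi\colon TM\to\eta$ be the projection along $R$. In a holomorphic coordinate $x+iy$ we have $t_x=\beta(v_y)$, $t_y=-\beta(v_x)$ and $\pi v_y=J\pi v_x$. So $\Delta t=\d\beta(v_x,v_y)$, that is,
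\[
\Delta t+\d\beta(R,v_x)\,t_x+\d\beta(R,v_y)\,t_y=\d\beta(\pi v_x,J\pi v_x)\geq0 .
\]
By Hopf's strong maximum principle, $t$ is constant on each component. Then $v$ is tangent to $\eta$ and $\d\beta(v_x,Jv_x)=0$. We conclude by tameness.
\end{proof}

\subsection{Counting spheres}

Let $Z$ be a closed symplectic manifold with a tame almost complex structure, and let $C\in H_2(Z;\bZ)$. Let $f=(f_0,\dots,f_l)$ be a collection of smooth maps $f_i\colon Q_i\to Z$ from closed oriented even-dimensional manifolds. Denote by $\Mbar_f(Z,C)$ the compact space of genus zero stable maps $u$ of class $C$, with marked points $z_0,\dots,z_l$, together with points $q_i\in Q_i$ such that $u(z_i)=f_i(q_i)$.

We use the virtual fundamental class of \cite{FO,LT}, in the form described in \cite{Zi}. When the virtual dimension is zero, it gives each open and closed subset of $\Mbar_f(Z,C)$ a rational \emph{contribution}. Contributions are additive, and the total is the Gromov--Witten invariant of the classes Poincar\'e dual to the $f_i$. For regular moduli spaces the virtual class is the usual fundamental class. We need two further facts.

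\begin{itemize}
\item[(G1)] \emph{Cobordism invariance.} Let $(f^\tau)_{\tau\in[0,1]}$ be a smooth homotopy, and let $\cC$ be an open and closed subset of the parametrized space $\bigcup_\tau\Mbar_{f^\tau}(Z,C)$. Then the slices of $\cC$ at $\tau=0$ and $\tau=1$ have the same contribution.

\item[(G2)] \emph{Comparison with a submanifold} (a special case of \cite[Theorem 1.2]{Zi}). Let $L\subset Z$ be a closed almost complex submanifold with normal bundle $\nu$, and let $B\in H_2(L;\bZ)$ map to $C$, with $c_1(\nu)\cdot B=0$. Let $f_0$ be a point $p\in L$, and let $f_1,\dots,f_l$ be transverse to $L$. Suppose that, for each constrained stable map $u$ into $L$ of class $B$, the normal Cauchy--Riemann operator $D^\nu_u$ is such that evaluation at $z_0$ is an isomorphism $\ker D_u^\nu\to\nu_p$. Then these maps form an open and closed subset of $\Mbar_f(Z,C)$. Its contribution is the corresponding virtual count in $L$, weighted by the signs of these isomorphisms.
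\end{itemize}

In (G2) the determinant line of $D_u^\nu$ is oriented by a homotopy to a complex linear operator. So the sign is positive if such a homotopy exists through operators satisfying the same hypothesis.

To quote these facts for closed manifolds only, we embed $W$ in one. The argument is a variation on the Gromov--Tischler embedding theorem \cite{Ti}.

\begin{lem}\label{lem:embed}
After shrinking $\epsilon$, there are a closed symplectic manifold $Z$, a ball $D\subset\bC^k$ centered at $0$, and a symplectic embedding of $O:=W\times D$ onto an open subset of $Z$, such that $H^*(Z;\bQ)\to H^*(O;\bQ)$ is onto in even degrees.
\end{lem}

\begin{proof}
Choose finitely many complex vector bundles on $W$, including $TW$, whose Chern characters span the even rational cohomology. Let $g\colon W\to G$ classify them, where $G$ is a product of Grassmannians. Then $g^*$ is onto in even degrees, $TW\cong g^*V$ for a bundle $V$ on $G$, and $[\Omega]=g^*c$ for some $c\in H^2(G;\bR)$.

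Take a K\"ahler class $\kappa$ such that $\kappa+c$ is also K\"ahler. Give $Y=G\times G$ a product symplectic form of class $(\kappa+c,-\kappa)$. The map $\varphi=(g,g)$ pulls this class back to $[\Omega]$. Pull $V$ back to $Y$ by the first projection, and choose a complex bundle $V'$ with $TY\oplus V'\cong V\oplus\bC^k$, for $k$ large. The coupling construction \cite[Chapter 6]{MS} gives a symplectic form on $Z=\mathbb P(V'\oplus\bC)$ for which the zero section $Y$ is a symplectic submanifold, with its given form and with normal bundle $V'$. Thus $\varphi^*TZ\cong TW\oplus\bC^k$.

For $k$ large, $\varphi$ is homotopic to an embedding, and the differential of this embedding is homotopic through injective bundle maps to the inclusion of the first summand. Under these conditions, together with the equality of cohomology classes, Gromov's $h$-principle \cite[Theorem 12.1.1]{EM} gives an isotopic symplectic embedding whose differential is homotopic to that inclusion through symplectic bundle maps. Its normal bundle is therefore trivial, and the symplectic neighborhood theorem concludes.
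\end{proof}

Shrinking $O$ once more, we fix a tame almost complex structure on $Z$ which equals $J\oplus i$ on $O$. We identify $M$ with $\{0\}\times M\times\{0\}\subset O$.

\section{Pseudo-holomorphic spheres meeting the leaf}\label{sec:leaf}

Let $L$ be as in Theorem~\ref{thm:rank}. We identify $E$ with a $J$-invariant complement of $TL$ in $\eta|_L$.

\begin{lem}\label{lem:confine}
A path tangent to $\cK$ which meets $L$ is contained in $L$.
\end{lem}

\begin{proof}
Near $L$, extend $E$ to a subbundle of $\eta$ on which $\d\beta$ is non-degenerate, and let $\mathcal T\subset\eta$ be its $\d\beta$-orthogonal. Then $\mathcal T$ is a smooth distribution containing $\cK$, and $\mathcal T|_L=TL$. Locally, a path tangent to $\mathcal T$ is an integral curve of a time-dependent section of $\mathcal T$, and the flow of such a section preserves $L$. So the set of times at which the path is in $L$ is open as well as closed.
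\end{proof}

\begin{prop}\label{prop:normal}
Let $\nu$ be the normal bundle of $L$ in $Z$, and let $u\colon\Sigma\to L$ be a genus zero stable map. Then $D^\nu_u$ is surjective, evaluation at any point maps its kernel isomorphically onto the fiber, and $D^\nu_u$ is homotopic to the trivial operator $\bar\partial$ through operators with these properties.
\end{prop}

\begin{proof}
Call a real Cauchy--Riemann operator over $(\Sigma,j)$ \emph{standard} if, in some trivialization with fiber a symplectic vector space $(V,\sigma)$, it reads
\[
\xi\longmapsto\tfrac12(\d\xi+I\,\d\xi\circ j),
\]
where $I$ is a family of $\sigma$-tame complex structures parametrized by $\Sigma$. If $\xi$ is in the kernel, then $\xi^*\sigma\geq0$ has integral zero, so $\xi$ is constant. The index is $\dim V$, so the operator is surjective. Contracting $I$ to a constant gives a homotopy to $\bar\partial$ through standard operators.

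The conclusions therefore hold for any block triangular operator with standard diagonal blocks: one first scales the off-diagonal terms to zero. We show that $D_u^\nu$ has this form for the splitting $\nu=E\oplus\langle\partial_t,R\rangle\oplus\bC^k$. The last summand splits off and carries the operator $\bar\partial$.

\smallskip
\emph{Step 1: the linear model.}
Identify a neighborhood of $L$ in $M$ with a neighborhood of the zero section in $E\times\bR_z$, compatibly with the chosen complement and so that $\partial_z=R$. Projection along $\partial_z$ identifies $\eta$ with $TE$, and $J$ with a family $J_z$ of almost complex structures on $E$ near $L$. Let $\lambda$ be the restriction of $\iota_R\d\beta$ to $TL$, and let $\delta_s(x,e,z)=(x,se,s^2z)$, where $x\in L$ and $e\in E_x$.

Expand $\beta|_{\{z=0\}}$ in homogeneous terms for the scaling of the fibers of $E$. The terms of degree $0$ and $1$ vanish, because $\beta$ vanishes on $TL\oplus E$ and $\d\beta(E,TL)=0$. Let $b$ be the term of degree $2$. As $s\to0$ we have, locally uniformly with derivatives,
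\[
s^{-2}\delta_s^*\beta\longrightarrow\d z+z\lambda+b,\qquad \delta_s^*J_z\longrightarrow J^{\mathrm{lin}},
\]
where $J^{\mathrm{lin}}$ is the linearization of $J_0$ along the zero section. On the kernel of the limit form we can substitute $\d z=-z\lambda-b$. So the confoliation inequality gives in the limit
\[
(\d b+\lambda\wedge b+z\,\d\lambda)(Y,J^{\mathrm{lin}}Y)\geq0\qquad\text{for all }z\in\bR,\ Y\in TE .
\]
Since $z$ is arbitrary, $\d\lambda$ vanishes on complex lines. Hence $u^*\lambda=\d h$, for a function $h$ on $\Sigma$ which is continuous and smooth on each component. On the total space of $u^*E$ we obtain the closed form
\[
\Theta=\d(e^hb),\qquad\text{with }\Theta(Y,J^{\mathrm{lin}}Y)\geq0 .
\]

\emph{Step 2: the block $E$.}
The form $\Theta$ is homogeneous of degree $2$. Its restriction to the fibers is the symplectic form $\sigma=e^h\d\beta|_E$, which tames $J|_E$. The $\Theta$-orthogonal of the fibers is therefore a linear symplectic connection $\nabla$. For $v,v'\in T\Sigma$, the value $H(v,v')$ of $\Theta$ on the horizontal lifts is a quadratic function on the fiber. Up to a universal sign, it is the Hamiltonian of the curvature of $\nabla$ \cite[Chapter 6]{MS}.

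In the splitting given by $\nabla$, write $J^{\mathrm{lin}}(v,w)=(jv,\,Jw+S(e)v)$ at the point $e$, with $S$ linear in $e$. The normal operator of $L$ in $(E,J_0)$ is then
\[
D^E\xi=\tfrac12\bigl(\nabla\xi+J\nabla\xi\circ j+S(\xi)\circ j\bigr),
\]
and the inequality for $\Theta$ reads
\begin{equation}\label{eq:curv}
H(v,jv)(e)+\sigma\bigl(w,\,Jw+S(e)v\bigr)\geq0\qquad\text{for all }v,w,e .
\end{equation}
Taking $w=0$ gives $H\geq0$.

We claim that $H=0$. Sweep out a component of $\Sigma$ by based loops, through a map $[0,1]^2\to\bS^2$ which collapses the boundary and is a diffeomorphism on the interior. The holonomies form a loop $g_\tau$ in the linear symplectic group. This loop is contractible because $c_1(E)$ vanishes on spheres. Its generating Hamiltonian $\overline H_\tau$ is the integral along the $\tau$-th loop of the parallel transports of $\pm H$, so it is semidefinite with a fixed sign.

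For a Lagrangian subspace $\Lambda$, the Maslov index of $\tau\mapsto g_\tau\Lambda$ is a non-zero constant times $\int\operatorname{tr}(\overline H_\tau|_{g_\tau\Lambda})\,\d\tau$. This index is zero, so $\overline H_\tau$ vanishes on $g_\tau\Lambda$. As $\Lambda$ is arbitrary, $\overline H_\tau=0$, and hence $H=0$.

Now \eqref{eq:curv} for small $w$ forces $S=0$. Since $\nabla$ is flat and $\Sigma$ is simply connected, $D^E$ is standard in a parallel trivialization.

\smallskip
\emph{Step 3: the block $\langle\partial_t,R\rangle$.}
For a map $(t,z,v)$ into $\bR\times\bR\times E$, the Cauchy--Riemann equation has two parts: the map $v$ is $J_z$-holomorphic, and the pullback of $\d t+i\beta$ has no $(0,1)$-part. Linearizing the first part gives $D^E$, plus a term of order zero in the $R$-component.

For the second, let $\xi$ be a variation, and put $a=\d t(\xi)$ and $c=\beta(\xi)$. Since $u$ is tangent to $\cK$, we have $u^*(\iota_\xi\d\beta)=c\,\d h$. The linearization is therefore
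\[
\bigl(\d a+i(\d c+c\,\d h)\bigr)^{0,1}=\bigl(\d a+ie^{-h}\d(e^hc)\bigr)^{0,1}.
\]
It does not involve the $E$-component of $\xi$, and it is standard in the frame $(\partial_t,e^{-h}R)$.
\end{proof}

\section{Chains of spheres through a generic point}\label{sec:generic}

A \textbf{chain from $p$ to $q$} is a sequence of $J$-holomorphic spheres $u_1,\dots,u_l\colon\bS^2\to M\subset W$ with
\[
u_1(0)=p,\qquad u_i(\infty)=u_{i+1}(0),\qquad u_l(\infty)=q .
\]
By Lemma~\ref{lem:max}, these spheres are tangent to $\cK$. The next proposition is our substitute for the fact that, in a projective manifold, all rational curves through a very general point are free \cite[II.3.11]{Ko}. It requires no regularity of the moduli spaces.

\begin{prop}\label{prop:generic}
For almost every $p\in M$, every chain from $p$ to a point $q$ satisfies $\rk\cK_q\leq\rk\cK_p$.
\end{prop}

\begin{proof}
\emph{Step 1: finite-dimensional families.}
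Given a holomorphic sphere $u$ in $\bR\times M$, choose a finite-dimensional space of smooth sections complementing the image of the linearized operator. By the implicit function theorem and elliptic regularity, the maps near $u$ that solve the Cauchy--Riemann equation modulo this space form a smooth finite-dimensional family. This family contains all holomorphic spheres near $u$. By separability, countably many such families contain all holomorphic spheres. We project them to $M$.

It is thus enough to treat the chains that come from one finite list of smooth maps $U_i\colon B_i\times\bS^2\to M$, where the $B_i$ are open subsets of Euclidean spaces. Put $B=B_1\times\dots\times B_l$, and let $\mathcal Z\subset B$ be the set of parameters that define chains. Restricting $U_i$ to a meridian from $0$ to $\infty$ gives smooth maps $\Gamma^i_s\colon B\to M$, for $s\in[0,1]$. At all points of $\mathcal Z$ they satisfy
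\[
\partial_s\Gamma^i_s\in\cK,\qquad\Gamma^i_1=\Gamma^{i+1}_0 .
\]

\emph{Step 2: Sard's theorem on $\mathcal Z$.}
For $y\in\mathcal Z$, let $V_y\subset T_yB$ be the common kernel of the differentials at $y$ of all smooth functions vanishing on $\mathcal Z$ near $y$. We claim that
\[
\{\Gamma^1_0(y)\mid y\in\mathcal Z,\ \d\Gamma^1_0|_{V_y}\text{ is not onto}\}
\]
has measure zero in $M$.

Suppose that $\dim V_y=d$. Choosing such functions with independent differentials, we find a $d$-dimensional submanifold $B'$ which contains $\mathcal Z$ near $y$. For $y'\in\mathcal Z$ near $y$ we have $V_{y'}\subset T_{y'}B'$, with equality if $\dim V_{y'}=d$. For each $d$, countably many of these neighborhoods cover $\{y\in\mathcal Z\mid\dim V_y=d\}$. So the set above consists of critical values of countably many maps $\Gamma_0^1|_{B'}$. Sard's theorem proves the claim.

\smallskip
\emph{Step 3: transport of $\beta\wedge\d\beta^h$.}
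Fix $i$, and write $\Gamma_s=\Gamma^i_s$ and $\beta_s=\Gamma_s^*\beta$. On $B$ define functions $\phi_s,c_s$ and a one-form $\varepsilon_s$ by
\[
\phi_s=\beta(\partial_s\Gamma_s),\qquad c_s=\d\beta(\partial_s\Gamma_s,R),\qquad \varepsilon_s=\d\beta(\partial_s\Gamma_s,\d\Gamma_s\,\cdot)-c_s\beta_s .
\]
Cartan's formula gives
\[
\partial_s\beta_s=c_s\beta_s+\d\phi_s+\varepsilon_s,\qquad
\partial_s\d\beta_s=c_s\d\beta_s+\d c_s\wedge\beta_s+\d\varepsilon_s .
\]
A vector $X\in\cK$ satisfies $\beta(X)=0$ and $\iota_X\d\beta=\d\beta(X,R)\,\beta$. So $\phi_s$ and all the coefficients of $\varepsilon_s$ vanish on $\mathcal Z$. It follows that $\d\phi_s$, $\varepsilon_s$ and $\d\varepsilon_s$ restrict to zero on $V_y$, for every $y\in\mathcal Z$. On the fixed vector space $V_y$ we therefore have
\[
\partial_s(\beta_s\wedge\d\beta_s^h)=(h+1)\,c_s(y)\,\beta_s\wedge\d\beta_s^h .
\]
Thus this form is non-zero on $V_y$ at $s=1$ if it is non-zero at $s=0$. Moreover, $\Gamma^i_1$ and $\Gamma^{i+1}_0$ agree on $\mathcal Z$, so their differentials agree on $V_y$.

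Let $p$ lie outside the null sets of Step 2, and let $y$ define a chain from $p$ to $q$. Write $\rk\cK_p=2(n-h)$, so that $\beta\wedge\d\beta^h\neq0$ at $p$. Since $\d\Gamma_0^1|_{V_y}$ is onto, the pullback of this form to $V_y$ is non-zero. It stays non-zero along the whole chain. Hence $\beta\wedge\d\beta^h\neq0$ at $q$, which means that $\rk\cK_q\leq2(n-h)$.
\end{proof}

\section{Proof of the rank bound}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $m=\rho(L)\geq1$. Choose $A$ and $\alpha_1,\dots,\alpha_l$ such that \eqref{eq:inv} is non-zero and $\deg\alpha_1=2m$. By multilinearity we may take the $\alpha_i$ rational. By Lemma~\ref{lem:embed} they extend to $Z$. After multiplying them by integers, we represent their Poincar\'e duals by maps $f_i\colon Q_i\to Z$ transverse to $L$.

For $p\in M$, take $f_0$ to be the point $p$. Among the constrained stable maps to $Z$, let $\cC(p,f)$ consist of those whose image lies in $O$ and whose class in $H_2(O;\bZ)=H_2(M;\bZ)$ is $A$. This is an open condition for Gromov convergence. It is also closed: the $D$-component of such a map is constant, so by Lemma~\ref{lem:max} its image lies in the compact set $M\subset O$. The same is true in families. By (G1), the contribution $N$ of $\cC(p,f)$ is independent of $p\in M$ and is unchanged by homotopies of $f_1,\dots,f_l$. We compute it in two ways.

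First take $p\in L$. By Lemmas~\ref{lem:max} and~\ref{lem:confine}, $\cC(p,f)$ is the union, over the classes $B$ with $i_*B=A$, of the spaces of constrained stable maps into $L$. Since $c_1(\nu)=c_1(E)$ vanishes on spheres, the virtual dimensions in $L$ and in $Z$ agree, so both are zero. By Proposition~\ref{prop:normal}, (G2) applies and all signs are positive. Hence $N$ equals the sum \eqref{eq:inv}, and $N\neq0$.

Now let $2r$ be the minimum of $\rk\cK$, and suppose that $r<m$. The set $U$ where the minimum is attained is open, and $\cK|_U$ is a regular foliation. Choose $p\in U$ as in Proposition~\ref{prop:generic}, and let $\mathcal F$ be the leaf of $\cK|_U$ through $p$.

Every point in the image of a map in $\cC(p,f)$ is the end of a chain from $p$, and so lies in $U$. The image is connected and tangent to $\cK$, so it lies in $\mathcal F$. But $\mathcal F$ is an immersed manifold of dimension $2r$, while $f_1$ has codimension $2m>2r$ in $Z$. After a small homotopy, $f_1$ misses $\mathcal F$. Then $\cC(p,f)$ is empty and $N=0$, a contradiction.
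\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
We estimate $\rho(L)$ using only powers of $[\omega]$, which is a class on $M$.

(1) Let $Y$ be the product of the projective spaces, and let $m=\sum m_i$. Use a product almost complex structure on $Y\times X$, and a point $(y,x)$ such that $x$ lies on no non-constant sphere. All stable maps through $(y,x)$ lie in $Y\times\{x\}$, and they are regular. So the invariants of $L$ with a point constraint vanish unless $B\in H_2(Y;\bZ)$, in which case they are those of $Y$.

The quantum cohomology of $Y$ is generated by the hyperplane classes $H_i$, with relations $H_i^{m_i+1}=q_i$. Hence all three-point invariants of monomials in the $H_i$ are non-negative, and $\GW^Y_{B_0}(\pt,\pt,H_1\cdots H_j)=1$, where $B_0$ is the sum of the classes of lines. It follows that $\GW^L_B(\pt,\omega^m,\omega^j)\geq0$ for all $B$, with strict inequality for $B=B_0$. Thus $\rho(L)\geq m$.

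(2) This is the argument of Koll\'ar and Ruan \cite{Ko2,Ru}. Choose $p\in L$ such that all rational curves through $p$ are free, and let $B_0$ be the class of one of least area. A stable map of this area through $p$ has a single non-constant component, which is free and birational onto its image. The corresponding moduli spaces are therefore regular. So the invariants $\GW_B^L(\pt,\omega,\omega^2,\dots,\omega^2)$ with $\omega(B)=\omega(B_0)$ are integrals of non-negative forms over complex orbifolds.

Let $d$ be the complex dimension of the space of curves of class $B_0$ through $p$, and use $d$ insertions of $\omega^2$. A complete positive-dimensional family of distinct curves has a member meeting any given linear section of codimension two. By induction, some of our curves meet $d$ general such sections. Since $\omega$ is bounded below by a multiple of the Fubini--Study form, the invariant for $B_0$ is positive. Thus $\rho(L)\geq1$.
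\end{proof}

\section{Reeb stability}\label{sec:reeb}

In this section $(\eta,J)$ is any confoliation, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the $L^1$ and supremum norms on a leaf.

\subsection{An estimate for exact two-forms}

\begin{lem}\label{lem:volume}
Let $(L^{2n},\omega_L)$ be a closed symplectic manifold with a Riemannian metric. Let $J$ be an almost complex structure with $\omega_L(v,Jv)\geq2|v|^2$ and $\|J\|_\infty\leq C_0$. If $\delta\geq0$ and $G$ is an exact two-form with $G(v,Jv)\geq-\delta|v|^2$ for all $v$, then $\|G\|_1\leq C\delta$. The constant $C$ depends on $J$ only through $C_0$.
\end{lem}

\begin{proof}
It suffices to treat $\delta>0$. The form $\gamma=\omega_L+G/\delta$ satisfies $\gamma(v,Jv)\geq|v|^2$, so $|\iota_v\gamma|\geq|v|/C_0$. At each point, write $\gamma=\sum\kappa_i\,e^{2i-1}\wedge e^{2i}$ in an orthonormal coframe. All $|\kappa_i|$ are at least $1/C_0$, so $|\gamma|\leq C|\gamma^n|$. Both $\gamma$ and $\omega_L$ tame $J$, so they define the same orientation. Hence
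\[
\|\gamma\|_1\leq C\int_L\gamma^n=C\int_L\omega_L^n ,
\]
and the claim follows from $G=\delta(\gamma-\omega_L)$.
\end{proof}

\subsection{Local stability}

\begin{prop}\label{prop:local}
Let $L$ be a closed leaf of $\eta$ with $H^1(L;\bR)=0$, carrying a symplectic form $\omega_L$ that tames $J$. Then $L$ has a neighborhood $L\times(-s,s)_z$ on which $\eta=\ker\d z$.
\end{prop}

\begin{proof}
In a tubular neighborhood, $\eta=\ker(\d z-a_z)$ for a family of one-forms $a_z$ on $L$ with $a_0=0$. Primes denote $z$-derivatives, and $\d a_z$ is the differential on $L$. Projection to $L$ identifies $J$ with a family $J_z$, and the differential of $\d z-a_z$, restricted to $\eta$, with
\begin{equation}\label{eq:F}
F_z=-\d a_z-a_z\wedge a_z',\qquad F_z(v,J_zv)\geq0 .
\end{equation}
Fix a metric on $L$ for which Lemma~\ref{lem:volume} applies to $J_z$, uniformly for small $z$.

\smallskip
\emph{Step 1: arranging $a_0'=0$.}
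The function $F_z(v,J_zv)$ attains its minimum at $z=0$, where $F_0=0$. Differentiating gives $\d a_0'(v,J_0v)=0$. By Lemma~\ref{lem:volume} with $\delta=0$, the form $a_0'$ is closed, so $a_0'=\d h$. Replacing $z$ by $e^{-h}z$ makes $a_0'=0$.

\smallskip
\emph{Step 2: choosing a gauge.}
For a small function $f$ on $L$, let $a_f$ be the one-form $x\mapsto a_{f(x)}(x)$. Consider the equation
\[
f=c+\Delta^{-1}\d^*a_f,\qquad c\in\bR,
\]
where $\Delta^{-1}$ is the Green operator. Since $a_0'=0$, its linearization in $f$ at $(f,c)=(0,0)$ is the identity. The implicit function theorem in $C^{1,\alpha}(L)$ gives solutions $f_c$ for small $c$, with $f_0=0$ and $\partial_cf_c|_{c=0}=1$. They are smooth in $(x,c)$, because $\Delta^{-1}\d^*$ gains one derivative. By construction, $\theta_c=\d f_c-a_{f_c}$ is coclosed.

Use the graphs of the $f_c$ as the levels of a new coordinate $c$. Then $\eta=\ker(w_c\,\d c+\theta_c)$ with $w_c=\partial_cf_c$, and $\theta_0=\partial_c\theta_c|_{c=0}=0$. Renaming $c$ as $z$ and $-\theta_c/w_c$ as $a_z$, we have arranged that
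\[
a_0=a_0'=0,\qquad\d^*(w_za_z)=0,\qquad w_0=1 .
\]
Formula \eqref{eq:F} holds in the new coordinates as well.

\smallskip
\emph{Step 3: a quadratic estimate.}
Since $H^1(L;\bR)=0$, every coclosed one-form satisfies $\theta=\d^*\Delta^{-1}\d\theta$. The integral kernel of $\d^*\Delta^{-1}$ is $O(\operatorname{dist}^{1-2n})$, so $\|\theta\|_1\leq C\|\d\theta\|_1$. Apply this to $\theta=w_za_z$. As $w_z\to1$ in $C^1$, we get $\|a_z\|_1\leq C\|\d a_z\|_1$ for small $z$.

By \eqref{eq:F}, Lemma~\ref{lem:volume} applies to $G=-\d a_z$ with $\delta=C\|a_z\|_\infty\|a_z'\|_\infty$. Therefore
\begin{equation}\label{eq:quad}
\|a_z\|_1\leq C\,\|a_z\|_\infty\,\|a_z'\|_\infty .
\end{equation}

\emph{Step 4: interpolation.}
Put $m(s)=\sup_{|z|\leq s}\|a_z\|_\infty$, and let $C_2>0$ bound $\|a_z''\|_\infty$. Then $m(s)\leq C_2s^2$. Suppose that $m(s)>0$, and put $\ell=(m(s)/C_2)^{1/2}\leq s$. For $|z|\leq s$, one of $z\pm\ell$ lies in $[-s,s]$, so Taylor's formula gives
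\[
\|a_z'\|_\infty\leq 2m(s)/\ell+C_2\ell\leq C\,m(s)^{1/2}.
\]
By \eqref{eq:quad}, $\|a_z\|_1\leq C\,m(s)^{3/2}$. The Gagliardo--Nirenberg inequality in dimension $2n$ gives
\[
\|a_z\|_\infty\leq C\,\|a_z\|_1^{3/4}\,\|a_z\|_{C^{6n}}^{1/4},
\]
and the last factor is bounded. Hence $m(s)\leq C\,m(s)^{9/8}$, with $C$ independent of $s$. Since $m(s)\to0$ as $s\to0$, this forces $m(s)=0$ for small $s$.
\end{proof}

\subsection{Global stability}

It remains to show that a limit of closed leaves is a closed leaf. For foliations this is a theorem of Haefliger \cite{Ha}. We give a direct argument that does not use integrability.

\begin{proof}[Proof of Theorem~\ref{thm:reeb}]
Let $\cS$ be the union of the closed leaves of $\eta$ with vanishing first Betti number. By Proposition~\ref{prop:local}, $\cS$ is open, and its component $\cS_0$ containing $L$ fibers over a connected one-manifold, with the leaves as fibers. If the base is a circle, then $\cS_0$ is compact, so $\cS_0=M$ and we are done.

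Otherwise we have a proper submersion $s\colon\cS_0\to\bR$ whose fibers are leaves. Let $R$ be a vector field on $M$ with $\beta(R)=1$, and let $\varphi^\tau$ be its flow. We may assume that $\d s(R)>0$.

In a flow box with $R=\partial_z$ and $\eta=\ker(\d z-a(x,z))$, a hypersurface tangent to $\eta$ is locally the graph of a solution of $\d f=a(x,f)$. Restricting this equation to rays, we obtain two facts.
\begin{enumerate}
\item[(a)] Two such hypersurfaces through a point coincide near that point.
\item[(b)] There is $\varepsilon>0$ such that, whenever $\operatorname{dist}(p,q)<\varepsilon$, a closed leaf through $p$ contains $\varphi^\tau(q)$ for some $|\tau|<1/2$.
\end{enumerate}
For (b), note that a closed leaf contains, around each of its points, a graph of bounded slope over a ball of uniform radius.

There is $T$ such that no trajectory of $R$ stays in $\cS_0$ for time $T$. Indeed, a sufficiently long trajectory contains two points at distance less than $\varepsilon$, whose times differ by at least $1$ from each other and from the endpoints. By (b), the trajectory then meets some leaf twice. This is impossible inside $\cS_0$, where $s$ increases strictly.

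Let $L_0=s^{-1}(0)$. For $t\geq0$ the set $s^{-1}([0,t])$ is compact, so the trajectory from $x\in L_0$ reaches $s^{-1}(t)$ without leaving $\cS_0$, at a time $\tau_t(x)<T$. The functions $\tau_t$ are smooth and increase with $t$.

The map $(x,\tau)\mapsto\varphi^\tau(x)$ is a local diffeomorphism $L_0\times\bR\to M$, and it pulls $\eta$ back to a field of the form $\ker(\d\tau-a(x,\tau))$. So $\d\tau_t=a(x,\tau_t)$, and the $\tau_t$ are bounded in every $C^k$ norm. As $t\to\infty$ they converge smoothly to a solution $\tau_\infty$.

The map $x\mapsto\varphi^{\tau_\infty(x)}(x)$ is then an immersion of $L_0$ tangent to $\eta$. By (a), it is a finite covering of a closed leaf $L'$. Real cohomology injects under finite coverings, so $H^1(L';\bR)=0$ and $L'\subset\cS$. Since $L'$ lies in the closure of $\cS_0$, we have $L'\subset\cS_0$. But $s(\varphi^{\tau_t(x)}(x))=t\to\infty$, which contradicts the continuity of $s$ along $L'$.
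\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}[The bound is attained]\label{exa:sharp}
Let $f\geq0$ be a function on $\bR/\bZ$ which vanishes near $0$ and has integral $1$. On $\bT^4$, with coordinates $(w_1,w_2,x,y)$, put
\[
f_i=f(w_i),\qquad\theta_1=\d w_1+f_2\,\d y,\qquad\theta_2=\d w_2+f_1\,\d x .
\]
The form
\[
F=\d w_1\wedge\d w_2+f_1\,\d w_1\wedge\d x+f_2\,\d y\wedge\d w_2=\theta_1\wedge\theta_2+f_1f_2\,\d x\wedge\d y
\]
is closed and integral. It is non-negative for the almost complex structure with $(1,0)$-forms $\theta_1+i\theta_2$ and $\d x+i\,\d y$. The closed form $F+\d x\wedge\d y$ tames this structure.

Let $P\to(\bT^4)^q$ be a circle bundle with a connection form $\beta$ whose curvature is the sum of $q$ copies of $F$. The connection is flat over the torus $\bT^{2q}=\{w=0\}$. Adding a closed form, we make its holonomy there trivial, so that this torus lifts to a closed characteristic leaf.

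Let $Y$ be a product of projective spaces, of complex dimension $m$. On $M=Y\times P$, the confoliation $TY\oplus\ker\beta$ is dominated by a closed form. It has the leaf $L=Y\times\bT^{2q}$, near which $\rk\cK=2m+2q$. At the points where all the $f_i$ are positive, $\rk\cK=2m$.
\end{exa}

\begin{exa}[The hypotheses on the leaf are needed]\label{exa:blowup}
Let $n\geq2$, and let $M$ be the circle bundle over the one-point blow-up of $\CP^n$ whose curvature is the pullback of the integral Fubini--Study form. The horizontal distribution is a confoliation, dominated by the pullback of a K\"ahler form. It is contact except over the exceptional divisor.

This divisor lifts to a closed characteristic leaf $L\cong\CP^{n-1}$ with $\rho(L)=n-1$. Here $c_1(E)$ equals $-1$ on lines, so the condition on $c_1(E)$ cannot be omitted. For $n=3$, a line $\ell\subset L$ is tangent to $\cK$, and $\eta|_\ell/T\ell$ has Chern number zero. So $TL=\cK|_L$ cannot be weakened to an inclusion.
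\end{exa}

\begin{exa}[A closed form is needed]\label{exa:closed}
Let $\bT^2\times D^2$ be a tubular neighborhood of a torus contained in a ball in $\CP^2$. The torus is null-homologous, so for a suitable framing the angular form $\d\theta$ of $D^2$ extends to a closed form on the complement of the torus. Let $\chi(r)$ be non-decreasing, equal to $r^2$ near $0$ and to $1$ near $\partial D^2$. Then $\gamma=\chi(r)\,\d\theta$ extends to $\CP^2$, with $\d\gamma=\chi'\,\d r\wedge\d\theta$ supported in $\bT^2\times D^2$.

Almost complex structures on the oriented manifold $\bT^2\times D^2$ are classified up to homotopy by $c_1$. So the standard structure $J_{\mathrm{st}}$ of $\CP^2$ is homotopic to a structure $J_*$ which is a product on $\bT^2\times D^2$. Choose a loop $(J_z)_{z\in\bS^1}$ equal to $J_{\mathrm{st}}$ near $z=0$ and to $J_*$ on some interval. Choose a non-zero function $g\geq0$ supported in that interval.

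On $\bS^1\times\CP^2$, the form $\beta=\d z+g(z)\gamma$ satisfies $\d\beta|_\eta=g\,\d\gamma$. It defines a tame confoliation, which is c-symplectic for any $\mu$ taming $J$. This confoliation has the standard $\CP^2$ as a closed leaf, and yet $\rk\cK=2$ at some points. Hence Theorems~\ref{thm:rank} and~\ref{thm:reeb} both fail if a symplectic form is required only on $L$.
\end{exa}

\end{document}
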